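\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fhat}{\widehat{F}}
\newcommand{\HFKhat}{\widehat{\mathit{HFK}}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title{Correction terms and cosmetic crossings on homologically fibered knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that twisting a band of a Seifert surface with nonsingular Seifert form changes the isotopy class of the surface, unless the twist is nugatory. It follows that the cosmetic crossing conjecture holds, in every order, for a knot $K$ with $\deg\Delta_K=2g(K)$ whose minimal genus Seifert surfaces are determined by their complements. This covers every such knot with a unique minimal genus Seifert surface, and in particular every knot whose top knot Floer group has odd prime rank. The obstruction comes from Heegaard Floer correction terms, which control only the $p$-group quotients of the fundamental group of the complement of the surface. We reach the group itself by applying the obstruction to a whole family of complements, produced by Dehn surgery inside the pieces of the Jaco--Shalen--Johannson decomposition.
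\end{abstract}

\maketitle

\section{Introduction}

A \emph{crossing circle} for an oriented knot $K\subset S^3$ is the boundary $c$ of a disk that meets $K$ in two points of opposite sign. Surgery on $c$ with coefficient $\pm1/n$ adds $n$ full twists to the two strands, and we call this a \emph{crossing change of order $n$}. It is \emph{nugatory} if $c$ bounds a disk in the complement of $K$. It is \emph{cosmetic} if it is not nugatory and yet the new oriented knot is isotopic to $K$. The case $n=1$ of the following conjecture is due to Lin \cite[Problem 1.58]{Kirby}.

\begin{conjecture}[Cosmetic Crossing Conjecture]\label{conj}
No knot in $S^3$ admits a cosmetic crossing change of any order.
\end{conjecture}

This is a cosmetic surgery problem for the knot $c$ in the exterior of $K$. The corresponding problem for knots in $S^3$ is much better understood. Hanselman compared Maslov gradings to reduce it to the slopes $\pm2$ and $\pm1/q$ \cite{Hanselman}. Daemi, Lidman and Miller Eismeier removed the slopes $\pm 1/q$ \cite{DLME}, and the recent preprint \cite{OpenAI} announces a complete proof. Conjecture \ref{conj} is known for the unknot \cite{ST-Conway}, two-bridge knots \cite{Torisu}, fibered knots \cite{Kalfagianni}, genus one knots with nontrivial Alexander polynomial \cite{BFKP,Ito}, and twists in a band joining the components of a split link \cite{Wang}. Lee has recently proved it for knots whose branched double cover is an L-space \cite{Lee}.

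A fibered knot has $\deg\Delta_K=2g(K)$, where the degree means the breadth, and it has only one minimal genus Seifert surface. We will show that these two properties are already enough. Call a knot \emph{homologically fibered} if it has the first of them. We do not ask that $\Delta_K$ be monic, so these are the rationally homologically fibered knots of \cite{GodaSakasai}. Our main result is as follows.

\begin{theorem}\label{thm:main}
Suppose a homologically fibered knot $K$ admits a cosmetic crossing change of some order. Then $K$ bounds minimal genus Seifert surfaces $S$ and $S'$ such that
\begin{itemize}
\item[(i)] $S$ and $S'$ are not isotopic as oriented surfaces in $S^3$, although they have isotopic regular neighborhoods and the same Seifert matrix;
\item[(ii)] this matrix is a block sum, and $\Delta_K$ is a product of two nontrivial Alexander polynomials;
\item[(iii)] the complement of $S$ is not a handlebody.
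\end{itemize}
\end{theorem}

Most of the work goes into (i), where the isotopies are allowed to move $K$. It has the following consequences.

\begin{corollary}\label{cor:unique}
Conjecture \ref{conj} holds for every homologically fibered knot with a unique minimal genus Seifert surface. More generally, it holds for every homologically fibered knot whose nonisotopic minimal genus Seifert surfaces have nonhomeomorphic complements.
\end{corollary}

\begin{corollary}\label{cor:prime}
Conjecture \ref{conj} holds for every knot $K$ such that the rank of $\HFKhat(K,g(K))$ is an odd prime.
\end{corollary}

\begin{proof}
The top coefficient of $\Delta_K$ is odd, so $K$ is homologically fibered. If $K$ had two nonisotopic minimal genus Seifert surfaces, it would have two disjoint ones \cite{ST-disjoint}. These cut the exterior into two taut sutured manifolds, neither a product. Each has sutured Floer homology of rank at least two, and the rank of $\HFKhat(K,g(K))$ is the product of the two ranks \cite{Juhasz1,Juhasz2}. This is impossible, so Corollary \ref{cor:unique} applies.
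\end{proof}

A cosmetic crossing change can be realized by twisting a minimal genus Seifert surface along a properly embedded arc. Theorem \ref{thm:main}(i) comes from the analogue of Conjecture \ref{conj} for surfaces, which we prove whenever the Seifert form is nonsingular. Two further cases, with no condition on the Seifert form, are much easier.

\begin{theorem}\label{thm:surface}
Let $S\subset S^3$ be a Seifert surface for a knot, and assume one of the following:
\begin{itemize}
\item[(a)] the Seifert matrix of $S$ has nonzero determinant;
\item[(b)] $S$ is incompressible and has genus one;
\item[(c)] the complement of $S$ has incompressible boundary and contains no essential annulus.
\end{itemize}
If adding a nonzero number of full twists to $S$ along an arc gives an isotopic oriented surface, then the corresponding crossing change is nugatory.
\end{theorem}

In particular, Conjecture \ref{conj} holds for any knot with a unique minimal genus Seifert surface that satisfies (b) or (c), even if the Alexander polynomial is trivial.

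The proof of case (a) has two stages. Let $N$ be the complement of $S$. First we average correction terms over spin$^c$ structures to show that the crossing circle dies in the pro-$p$ completion of $\pi_1(N)$. Summing correction terms over a definite cobordism is Lee's idea \cite{Lee}, and it is close in spirit to the sum of gradings used in \cite{Hanselman}. We need a version for links, for covering spaces, and for manifolds with $b_1>0$. For a fiber surface nothing more is required, but in general the completion forgets most of $\pi_1(N)$. In the second stage we recover what was lost by varying $N$. A cosmetic twist gives a homeomorphism $h$ of $N$, and surgery on a knot that is periodic under $h$ gives a new complement subject to the same obstruction. We show that the characteristic submanifold supplies enough periodic knots for a contradiction.

We do not prove Conjecture \ref{conj} in full, even for homologically fibered knots. The second stage needs the homeomorphism $h$, and we cannot exclude a crossing change that carries each minimal genus surface it preserves as a surface to a different isotopy class. By Theorem \ref{thm:surface}, a positive answer to the following question would settle the conjecture for all homologically fibered knots and all genus one knots.

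\begin{question}
If a crossing change does not alter a knot, can it be realized by a twist that does not alter the isotopy class of some minimal genus Seifert surface?
\end{question}

Section \ref{sec:surfaces} sets up notation and defines the monodromy of a surface with nonsingular Seifert form. Section \ref{sec:correction} derives the obstruction from correction terms. Section \ref{sec:periodic} carries out the surgery argument and proves Theorems \ref{thm:surface}(a) and \ref{thm:main}. The remaining cases of Theorem \ref{thm:surface} are treated in Section \ref{sec:singular}.

\section{Seifert surfaces and their complements}\label{sec:surfaces}

\subsection{Twisting along arcs}

Let $S$ be a compact oriented surface of genus $g$ with one boundary component. Put $F=\pi_1(S,*)$ with $*\in\partial S$. Let $V=S\times[-1,1]$ and $K=\partial S\times\{0\}$. The curve $K$ cuts $\partial V$ into two copies $S_\pm$ of $S$. We write $D\alpha$, $DP$ and $Df$ for the double in $\partial V$ of an arc $\alpha$, a subsurface $P$ and a homeomorphism $f$ of $S$.

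A \emph{complement} for $S$ is a compact oriented 3-manifold $N$ with $\partial N=\partial V$ such that $N\cup V$ is an integer homology sphere. Homology spheres other than $S^3$ will be needed in Section \ref{sec:periodic}. By Alexander duality, $H_2(N)=0$ and $H_1(N)\cong H^1(S)$. The maps $H_1(S_\pm)\to H_1(N)$ are given by the Seifert matrix $A$ and its transpose. The class of $D\alpha$ in $H_1(N)$ is zero if $\alpha$ separates $S$, and primitive otherwise.

The curve $D\alpha$ bounds the disk $\alpha\times[-1,1]$, so pushing it into $N$ gives a crossing circle $c_\alpha$. Let $t_\alpha$ be the Dehn twist about $D\alpha$, with the handedness for which $-1$ surgery on $c_\alpha$ amounts to regluing $V$ to $N$ by $t_\alpha$. After taking mirror images, we need only consider $-1/n$ surgery with $n>0$. The twisted surface $S'$ is then $S\times\{0\}\subset N\cup_{t_\alpha^n}V$. Since $t_\alpha$ extends over $V$, the surfaces $S$ and $S'$ have the same regular neighborhood. The Seifert matrix of $S'$ is $A+nee^T$, where $e$ records intersection numbers with $\alpha$. If $D\alpha$ is nullhomotopic in $N$, for instance if $\alpha$ is inessential, the crossing change is nugatory by Dehn's lemma.

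The following is a consequence of a theorem of Gabai \cite[Corollary 2.4]{Gabai}; see \cite[Theorem 2.1]{KL} and \cite[Section 2]{BFKP}.

\begin{lemma}\label{lem:arc}
The crossing circle of a cosmetic crossing change on $K\subset S^3$ is isotopic, in the complement of $K$, to $c_\alpha$ for an essential arc $\alpha$ on a minimal genus Seifert surface.
\end{lemma}

Suppose that $S'$ is isotopic to $S$. Then there is an orientation preserving homeomorphism $N\cup V\to N\cup_{t^n_\alpha}V$ that equals $f\times\mathrm{id}$ on $V$, where $f$ fixes $\partial S$ pointwise. It restricts to a homeomorphism $h$ of $N$ with
\begin{equation}\label{eq:h}
h|_{\partial N}=t_\alpha^n\circ Df .
\end{equation}
With $\alpha_i=f^i(\alpha)$, the iterates of this map are
\begin{equation}\label{eq:hk}
(t_\alpha^n\circ Df)^k=t_{\alpha_0}^n\circ\dots\circ t_{\alpha_{k-1}}^n\circ Df^k .
\end{equation}
Conversely, if \eqref{eq:hk} extends over some complement, then regluing $V$ to that complement by $t_{\alpha_0}^n\cdots t_{\alpha_{k-1}}^n$ changes neither the homology sphere nor the knot.

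\subsection{The monodromy}

Assume $\det A\neq0$, and fix an odd prime $p$ not dividing $\det A$. For a group $G$, let $G_1=G$ and $G_{j+1}=[G,G_j]G_j^p$. The inclusions $i_\pm\colon F\to\pi_1(N)$ are isomorphisms on $H_1(\,\cdot\,;\Fp)$, and $H_2(N;\Fp)=0$. By a theorem of Stallings \cite{Stallings}, both induce isomorphisms on all the quotients $G/G_j$, and hence on pro-$p$ completions. We use $i_+$ to identify the completion of $\pi_1(N)$ with the completion $\Fhat\supset F$, and we write
\[
\iota\colon\pi_1(N)\to\Fhat
\]
for the natural map. The \emph{monodromy} is the automorphism $\theta$ of $\Fhat$ extending $\iota\circ i_-$. It fixes the boundary loop. Since $\det(A-A^T)=1$, the map $\theta-1$ is invertible on $H_1(S;\Fp)$.

We regard an arc $\alpha$ as an element of $F$ by joining its ends to $*$ along $\partial S$. Then $D\alpha$ is conjugate to $i_+(\alpha)i_-(\alpha)^{-1}$, so $\iota(D\alpha)=1$ if and only if $\theta(\alpha)=\alpha$.

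Let $\Sigma_m$ denote the $m$-fold cyclic cover of $N\cup V$ branched along $K$.

\begin{lemma}\label{lem:extend}
If $\theta^m$ acts trivially on $F/F_j$, then the map $\pi_1(N)\to F/F_j$ induced by $\iota$ extends from one lift of $N$ to $\pi_1(\Sigma_m)$.
\end{lemma}

\begin{proof}
The manifold $\Sigma_m$ is a union of copies $N^a$ of $N$, for $a\in\Z/m$, with $S_-\subset N^a$ glued to $S_+\subset N^{a+1}$. Use $\theta^a\circ\iota$ on $N^a$.
\end{proof}

\section{Obstructing cosmetic crossings with correction terms}\label{sec:correction}

\subsection{Averaging}

Behrens and Golla define a correction term $\underline d(Y,\ft)\in\Q$ for any closed oriented 3-manifold $Y$ with a torsion spin$^c$ structure $\ft$. It satisfies the following inequality \cite[Theorem 4.1]{BG}. Let $(W,\s)$ be a negative semidefinite spin$^c$ cobordism from $(Y,\ft)$ to $(Y',\ft')$, with $\ft$ and $\ft'$ torsion and with $H_1(Y;\Q)\to H_1(W;\Q)$ injective. Then
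\begin{equation}\label{eq:BG}
c_1(\s)^2+b_2^-(W)\le 4\underline d(Y',\ft')-4\underline d(Y,\ft)+2b_1(Y')-2b_1(Y).
\end{equation}
We will average \eqref{eq:BG} so that the right hand side vanishes. For a single knot in a rational homology sphere, with $\Gamma$ trivial, part (b) below is due to Lee \cite[Section 1.3]{Lee}.

\begin{proposition}\label{prop:average}
Let $W\colon Y\to Y'$ be the trace of surgery on a framed link with $l$ components, and suppose $\sigma(W)=-l$. Let $\wt W\colon\wt Y\to\wt Y'$ be a connected regular cover with finite group $\Gamma$. Suppose some orientation preserving diffeomorphism $Y\to Y'$ lifts to $\wt Y\to\wt Y'$. Then the components of the link are rationally nullhomologous, and their linking matrix is $-Q$ with $Q$ positive definite. Moreover:
\begin{itemize}
\item[(a)] if every row of $Q$ has a nonzero entry off the diagonal, then $\tr Q+\tr Q^{-1}\ge3l$;
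\item[(b)] if $Q=I$, then every $\Gamma$-invariant homomorphism $H_1(\wt Y)\to\Q/\Z$ vanishes on all lifts of the components.
\end{itemize}
\end{proposition}

\begin{proof}
Glue the ends of $W$ by the diffeomorphism, and those of $\wt W$ by its lift. The signature of closed manifolds is multiplicative under covers, so Novikov additivity gives $\sigma(\wt W)=-l|\Gamma|$. The cobordism $\wt W$ has $l|\Gamma|$ two-handles, and the kernel of $H_2(\wt W;\Q)\to H_2(\wt W,\wt Y;\Q)$ lies in the radical of the intersection form. Hence this map is onto, its kernel is exactly the radical, and the form is negative definite on the quotient. In particular the attaching circles are rationally nullhomologous, and \eqref{eq:BG} applies to $\wt W$. The same reasoning applies to $W$, and to $\wt W$ turned upside down. So $H_2(\wt Y;\Q)$ and $H_2(\wt Y';\Q)$ have the same image in $H_2(\wt W;\Q)$, and a spin$^c$ structure on $\wt W$ is torsion on one end if and only if it is torsion on the other.

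Let $\mathcal T$ and $\mathcal T'$ be the sets of $\Gamma$-invariant torsion spin$^c$ structures on $\wt Y$ and $\wt Y'$. They are finite, and nonempty because spin structures pull back. The lifted diffeomorphism normalizes $\Gamma$, so $\underline d$ has the same average over $\mathcal T$ and $\mathcal T'$.

Let $\mathcal S$ be the set of $\Gamma$-invariant spin$^c$ structures on $\wt W$ that are torsion on the ends. For $\s\in\mathcal S$, define $x=x(\s)\in\Q^l$ by letting $2x_j$ be the value of $c_1(\s)$ on the core of a lift of the $j$th handle, capped off by a rational chain in $\wt Y$. Rationally $c_1(\s)$ is pulled back from $W$, so
\[
c_1(\s)^2=-4|\Gamma|\,x^TQ^{-1}x .
\]
The extensions of a given $\ft\in\mathcal T$ to $\wt W$ form an affine space over $H^2(\wt W,\wt Y)\cong\Z[\Gamma]^l$. Since $H^1(\Gamma;\Z[\Gamma])=0$, some extension is invariant. Thus $\mathcal S\to\mathcal T$ is onto, and $x$ maps each fiber bijectively to a coset of $\Z^l$. In the same way $\mathcal S\to\mathcal T'$ is onto, and $x$ maps each fiber bijectively to a coset of $Q\Z^l$. The map $x$ is affine. Its image is a coset $\xi+L$ of a lattice $L\supset\Z^l+Q\Z^l$, and its nonempty fibers all have the same finite size.

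Put $C=[-\frac12,\frac12)^l$ and
\[
\Omega=\{(\s,u,v)\in\mathcal S\times C\times C : x(\s)=u+Qv\}.
\]
Give $\Omega$ the probability measure proportional to counting measure in $\s$ times Lebesgue measure in $v$, or equivalently in $u$. Each pair $(\ft,v)\in\mathcal T\times C$ comes from exactly one point of $\Omega$, so $(\s|_{\wt Y},v)$ is uniformly distributed. Likewise $(\s|_{\wt Y'},u)$ is uniformly distributed on $\mathcal T'\times C$. Taking the expectation of \eqref{eq:BG} gives
\begin{equation}\label{eq:expect}
\frac l4\le\E[x^TQ^{-1}x]=\frac{\tr Q+\tr Q^{-1}}{12}+2\sum_{j=1}^l\E[u_jv_j].
\end{equation}

(a) Modulo $\Z^{2l}$, the pair $(u,v)$ is distributed by Haar measure on the coset $\{u+Qv\in\xi+L\}$ in the torus. Its distribution is therefore invariant under translation by $(-Qw,w)$ for all $w\in\R^l$. If row $j$ of $Q$ has a nonzero entry off the diagonal, these translations project onto the whole $(u_j,v_j)$-plane. Then $u_j$ and $v_j$ are independent and $\E[u_jv_j]=0$. The claim now follows from \eqref{eq:expect}.

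(b) The fractional part $a_j\in[0,1)$ of $x_j$ depends only on $\ft=\s|_{\wt Y}$. Since $Q=I$, we have $u_j=a_j-v_j$ when $v_j>a_j-\frac12$, and $u_j=a_j-v_j-1$ otherwise. For fixed $\ft$, the expectation of $u_jv_j$ is thus
\[
-\frac1{12}-\int_{-1/2}^{a_j-1/2}v\,dv=\frac1{24}-\frac12\Big(a_j-\frac12\Big)^2 .
\]
So \eqref{eq:expect} forces $a_j=\frac12$ for every $j$ and every $\ft\in\mathcal T$. An invariant homomorphism $\chi\colon H_1(\wt Y)\to\Q/\Z$, restricted to the torsion subgroup, defines an invariant torsion class $\eta\in H^2(\wt Y)$. Replacing $\ft$ by $\ft+\eta$ changes $a_j$ modulo $\Z$, up to sign, by the value of $\chi$ on a lift of the $j$th component. That value must therefore be zero.
\end{proof}

\subsection{The arc is fixed by the monodromy}

\begin{proposition}\label{prop:separating}
Let $S\subset S^3$ have $\det A\neq0$. If $-1/n$ surgery on $c_\alpha$ turns $K$ into an isotopic knot, then $\alpha$ separates $S$.
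\end{proposition}

\begin{proof}
Realize the surgery as $-1$ surgery on $n$ parallel copies of $c=c_\alpha$. Let $W$ be the $m$-fold cyclic cover of the trace, branched along $K\times I$. It is the trace of surgery on a link with $l=mn$ components in $\Sigma_m$, and its ends are diffeomorphic. Gluing the ends of the original trace gives a closed manifold of signature $-n$. In it, $K\times I$ closes up to a torus of self-intersection zero, since the Seifert framing is preserved. Hirzebruch's formula for the signature of a branched cover \cite{Hirzebruch} gives $\sigma(W)=-mn$. Hence Proposition \ref{prop:average} applies for every $m$, with $\Gamma$ trivial.

Let $\Lambda$ be the $m\times m$ circulant matrix of linking numbers between the lifts of $c$ and the lifts of its parallel copy. Its eigenvalues $\Lambda(\omega)$ are indexed by the $m$th roots of unity. We have $Q=I-\Lambda\otimes U$, where $U$ is the $n\times n$ matrix of ones. So each eigenvalue of $Q$ other than $1$ is one of the positive numbers $1-n\Lambda(\omega)$. If $d$ divides $m$, then linking numbers in $\Sigma_d$ are sums of linking numbers in $\Sigma_m$. It follows that $\Lambda(\omega)$ depends only on $\omega$, and not on $m$.

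Replacing $A$ by $A+nee^T$ multiplies $\det(tA-A^T)$ by $1+n(t-1)e^T(tA-A^T)^{-1}e$. The Alexander polynomial is unchanged, so $e^T(tA-A^T)^{-1}e=0$. Up to a factor of $1-t$, this expression is the equivariant self-linking number of $c$ in the infinite cyclic cover \cite[Theorem 4.1]{PY}. Hence $\Lambda(\omega)=0$ unless $\omega$ is one of the at most $2g$ roots of $\Delta_K$.

We conclude that $\tr Q+\tr Q^{-1}-2l$ is bounded independently of $m$, and that $\Lambda$ has rank at most $2g$. Suppose $m>2g$ and $\Lambda\neq0$. Then $\Lambda$ is a circulant matrix that is not scalar, so every row of $Q$ has a nonzero entry off the diagonal. For large $m$ this contradicts Proposition \ref{prop:average}(a). Thus $Q=I$ for all large $m$, and part (b) shows that the lifts of $c$ are nullhomologous in $\Sigma_m$.

Finally, choose a large $m$ such that $\theta^m$ is trivial on $F/F_2=H_1(S;\Fp)$. By Lemma \ref{lem:extend}, $D\alpha$ vanishes in $H_1(N;\Fp)$. So $\alpha$ separates.
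\end{proof}

\begin{proposition}\label{prop:fixed}
Let $N$ be a complement with $p\nmid\det A$, and let $\beta_1,\dots,\beta_k$ be separating arcs. Suppose that regluing $V$ by $t_{\beta_1}\cdots t_{\beta_k}$ does not change the oriented pair $(N\cup V,K)$. Then $\theta(\beta_i)=\beta_i$ for all $i$.
\end{proposition}

\begin{proof}
The regluing is $-1$ surgery on the curves $D\beta_i$, pushed to distinct levels of a collar of $\partial N$. Each curve bounds a subsurface of its level. Lift this link to $Y=\Sigma_m$, and let $W\colon Y\to Y'$ be the trace. The components bound disjoint surfaces, so $Q=I$ and $\sigma(W)=-mk$. By hypothesis $Y'\cong Y$.

Put $G=\pi_1(Y)$ and $G'=\pi_1(Y')$. We show by induction on $j$ that the components of the link lie in $G_j$. Suppose they do. Then $\Gamma=G/G_j$ is also the quotient $\pi_1(W)/\pi_1(W)_j$. The map $G'/G'_j\to\Gamma$ is a surjection between finite groups of equal order, so it is an isomorphism. Thus the $\Gamma$-cover of $W$ restricts on the ends to the covers given by the characteristic subgroups $G_j$ and $G'_j$, and the diffeomorphism $Y\to Y'$ lifts. Since $G_j/G_{j+1}$ is central in $G/G_{j+1}$, its characters give $\Gamma$-invariant homomorphisms $H_1(\wt Y)\to\Q/\Z$. By Proposition \ref{prop:average}(b), the components lie in $G_{j+1}$.

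Given $j$, choose $m$ such that $\theta^m$ is trivial on the finite group $F/F_j$. Lemma \ref{lem:extend} shows that $\iota(D\beta_i)$ is trivial in $F/F_j$. Since $j$ is arbitrary, $\iota(D\beta_i)=1$.
\end{proof}

\subsection{A planar subsurface}

A surface homeomorphism that fixes two arcs fixes the subsurface they fill. The monodromy $\theta$ need not come from a homeomorphism, but it has the same property, because it respects the homotopy intersection pairing (compare \cite{Turaev}). Give $S$ a hyperbolic metric with geodesic boundary, and represent essential arcs by geodesics orthogonal to $\partial S$.

\begin{lemma}\label{lem:switch}
Suppose $\theta$ fixes distinct essential arcs $\alpha$ and $\beta$, and let $q\in\alpha\cap\beta$. Then $\theta$ fixes the element of $F$ that follows $\beta$ to $q$ and returns along $\alpha$.
\end{lemma}

\begin{proof}
Join $*$ to the initial point of $\alpha$ by a path in $\partial S$ that misses the other endpoint. In the universal cover, this selects a lift $\wt\alpha$ adjacent to the region containing the base point $\wt *$. For $x\in F$, let
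\[
\delta x=\sum\pm\gamma\in\Fp[F],
\]
where the sum is over those $\gamma$ for which $\gamma\wt\alpha$ separates $\wt*$ from $x\wt*$, and the sign records the direction of crossing. Let $|\delta x|$ be the number of terms.

We claim that $\delta(\theta x)=\theta(\delta x)$ whenever $x$ and $\theta x$ both lie in $F$. The loops $i_+(\theta x)i_-(x)^{-1}$ and $D\alpha$ on $\partial N$ are trivial in every finite $p$-group quotient of $\pi_1(N)$. So in the $F/F_j$-cover of $N$ they lift to loops that are nullhomologous modulo $p$, and the intersection numbers of these lifts on the boundary vanish modulo $p$. Collected in $\Fp[F/F_j]$, the intersections on $S_+$ contribute $\delta(\theta x)$ and those on $S_-$ contribute $-\theta(\delta x)$. This holds for all $j$, which proves the claim.

Write $\delta\beta=\sum_{a=1}^s\epsilon_a\gamma_a$, with the lifts listed in the order in which they are crossed. By the claim, $\theta$ permutes the $\gamma_a$ and preserves the signs $\epsilon_a$. Applying the claim to $\gamma_a$ shows that it also preserves $|\delta\gamma_a|$. The point $\gamma_a\wt*$ lies in a region adjacent to $\gamma_a\wt\alpha$, on a side determined by $\epsilon_a$. Hence $|\delta\gamma_a|$ equals $a-1$ for one sign and $a$ for the other. So $\epsilon_a$ and $|\delta\gamma_a|$ determine $a$, and $\theta$ fixes each $\gamma_a$. Since the arcs are in minimal position, the element in the statement is one of the $\gamma_a$.
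\end{proof}

Now fix an essential separating arc $\alpha$ and a homeomorphism $f$ of $S$. Take a regular neighborhood of $\partial S\cup\alpha_0\cup\dots\cup\alpha_k$ and fill in the complementary disks. As $k$ grows these subsurfaces stabilize, up to isotopy, to a connected subsurface $P$, which depends only on $\alpha$ and $f$. The surface $f(P)$ is isotopic into $P$ and homeomorphic to it, so we may assume $f(P)=P$. Let
\[
\rho\colon\pi_1(DP)\to\pi_1(P)\subset F
\]
be induced by folding the double onto $P$.

\begin{proposition}\label{prop:planar}
Let $N$ be a complement with $p\nmid\det A$, and suppose some positive power of $t_\alpha^n\circ Df$ extends over $N$. Then $\iota=\rho$ on $\pi_1(DP)$. Moreover $P$ is planar, and $\partial P$ consists of $\partial S$ and curves $z_1,\dots,z_r$, with $r\geq2$, that bound disjoint subsurfaces $S_1,\dots,S_r$ of positive genus.
\end{proposition}

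\begin{proof}
Arbitrarily large powers extend. By \eqref{eq:hk} and Proposition \ref{prop:fixed}, $\theta$ fixes every $\alpha_i$. The group $\pi_1(P)$ is generated by the boundary loop, the $\alpha_i$, and the elements in Lemma \ref{lem:switch}. So $\theta$ fixes $\pi_1(P)$, which is the first claim.

Since $\theta-1$ is invertible on $H_1(S;\Fp)$, the map $H_1(P;\Fp)\to H_1(S;\Fp)$ is zero. Thus every simple closed curve in $P$ separates $S$, and the description of $P$ follows. We have $r\ge2$ because $P$ contains the essential arc $\alpha$.
\end{proof}

\section{New obstructions from periodic knots}\label{sec:periodic}

Throughout this section $S\subset S^3$ has $\det A\neq0$, its complement is $N$, and twisting along $\alpha$ gives an isotopic surface. We assume that $D\alpha$ is essential in $N$ and work toward a contradiction. Let $h$ and $f$ be as in \eqref{eq:h}. By Proposition \ref{prop:separating} the arc $\alpha$ separates, so Proposition \ref{prop:planar} applies.

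The surface $DP$ is planar and invariant under $h$. Its boundary curves $z_j^\pm$ bound the subsurfaces $S_j^\pm$, so every simple closed curve in $DP$ separates $\partial N$. For such a curve $y$, the coefficient of $z_j$ in the class of $\rho(y)$ in $H_1(P)\cong\Z^r$ is $\pm1$ if $y$ separates $z_j^+$ from $z_j^-$, and zero otherwise.

The group $F$ is the free product of the groups $\pi_1(S_j)$. We will use two consequences, for $i\neq j$.
\begin{itemize}
\item[(I)] No element of $\pi_1(S_j)$ is conjugate in $\Fhat$ to $z_i^{\pm1}$. This is seen by retracting onto the completion of $\pi_1(S_i)$.
\item[(II)] No conjugate of $z_i$ commutes in $\Fhat$ with a conjugate of $z_j$. Indeed, the graded Lie algebra of the lower central series of $\Fhat$ is free over $\Z_p$. The elements $z_i$ and $z_j$ give linearly independent classes of degree two in it, so their bracket is nonzero.
\end{itemize}

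\subsection{Surgery on periodic knots}

A knot $J$ in the interior of $N$ is \emph{periodic} if $h^k(J)$ is isotopic to $J$ in $N$ for some $k\ge1$. A curve on $\partial N$ is periodic if it becomes so when pushed into $N$.

\begin{lemma}\label{lem:surgery}
Let $J$ be periodic and nullhomologous in $N$, and let $N^J$ be the result of $+1$ or $-1$ surgery on $J$. Then the kernel of the map from $\pi_1(DP)$ to the pro-$p$ completion of $\pi_1(N^J)$ is $\ker\rho$.
\end{lemma}

\begin{proof}
Since $J$ bounds a surface in $N$, the manifold $N^J$ is a complement with the same Seifert matrix as $N$. After an isotopy fixing $\partial N$, a power of $h$ preserves a neighborhood of $J$. It then preserves the surgery slope, and so it extends over $N^J$. Apply Proposition \ref{prop:planar} to $N^J$.
\end{proof}

We use this lemma to rule out two kinds of periodic knots. The first argument relies on a theorem of McCullough \cite[Theorems 1 and 2]{McCullough}.

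\begin{theorem}[McCullough]\label{thm:McC}
Suppose a homeomorphism of a compact orientable 3-manifold restricts on the boundary to a product of nonzero powers of Dehn twists about disjoint, essential, pairwise nonisotopic curves. Then each of these curves bounds a disk, or cobounds an annulus with another of them. Moreover, the boundary map is isotopic to that of a product of twists about disjoint disks and annuli whose boundary circles are isotopic to these curves.
\end{theorem}

\begin{lemma}\label{lem:curves}
If $y\subset DP$ is a periodic simple closed curve, then $\rho(y)$ is trivial or conjugate to some $z_j^{\pm1}$.
\end{lemma}

\begin{proof}
Since $y$ separates $\partial N$, its surface framing is its Seifert framing. Surgery on $y$ therefore changes the parametrization of $\partial N$ by the Dehn twist $\tau$ about $y$. By Lemma \ref{lem:surgery}, $\tau$ preserves $\ker\rho$.

View $DP$ in the boundary of the handlebody $P\times[-1,1]$. Choose disjoint arcs $a_1,\dots,a_r\subset P$ with ends on $\partial S$, such that $a_j$ cuts off an annulus containing $z_j$. The disks bounded by the curves $Da_j$ cut the handlebody into a ball and $r$ solid tori. The curves $\tau(Da_j)$ lie in $\ker\rho$, so they also bound disjoint disks, and these give a second decomposition of the same kind. In both decompositions $z_j$ is a longitude of the $j$th solid torus, because it is not a proper power in $\pi_1(P)$. Hence $\tau$ extends over the handlebody after composing with suitable twists about the curves $z_j\times\{0\}$. By Theorem \ref{thm:McC}, $y$ is nullhomotopic in the handlebody or homotopic to some $z_j^{\pm1}$.
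\end{proof}

The next computation is a special case of the effect of surgery on the monodromy of a homology cylinder, which is studied in \cite{KM}. We give a direct argument.

\begin{lemma}\label{lem:bands}
Let $x,y_1,y_2\subset DP$ be disjoint simple closed curves such that $\rho(x)=1$ and $x$ separates $y_1$ from $y_2$. Suppose $\rho(y_1)$ and $\rho(y_2)$ are conjugate to $z_i^{\pm1}$ and $z_j^{\pm1}$, with $i\neq j$. Let $a$ be a properly embedded arc in $N$ from $y_1$ to $y_2$. Then every neighborhood of $y_1\cup a\cup y_2$ contains a knot that is not periodic.
\end{lemma}

\begin{proof}
Let $N'$ be the exterior of $a$ in $N$, and let $\mu\subset\partial N'$ be the meridian of $a$. Each of $y_1$ and $y_2$ bounds a subsurface of $\partial N$ that misses $x$. Join these two subsurfaces by a band running along the tube around $a$, and let $J\subset\partial N'$ be the boundary of the result. Then $J$ is nullhomologous, disjoint from $x$, and close to $y_1\cup a\cup y_2$. Suppose that $J$, pushed into the interior, is periodic.

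The manifold $N$ is obtained from $N'$ by attaching a two-handle along $\mu$. The manifold $N^J$ is obtained by attaching it along the image $\mu'$ of $\mu$ under a Dehn twist about $J$. The curve $\mu$ meets $J$ in two points $q,q'$ of opposite sign. Write $\mu=\mu_1\mu_2$, where $\mu_1$ crosses the band from $q$ to $q'$. Write $J=J_1J_2$, where $J_1$ runs from $q$ to $q'$. The loops $g_1=J_1\mu_1^{-1}$ and $g_2=\mu_1J_2$ are freely homotopic in $N$ to $y_1$ and $y_2$, up to order and orientation. For a suitable sign of the surgery,
\[
\mu'=(J_1J_2)\,\mu_1\,(J_2J_1)^{-1}\mu_2=g_1g_2g_1^{-1}g_2^{-1}\mu .
\]

Let $G$ be the pro-$p$ completion of $\pi_1(N')$, and let $R$ be the closed normal subgroup generated by $\mu$, so that $G/R=\Fhat$. Since $\iota(x)=\rho(x)=1$, we have $x\in R$. Hence $x\equiv\mu^b$ modulo the closed subgroup $[R,G]$, for some $b\in\Z_p$. The curve $x$ separates the ends of $a$, so it is homologous to $\pm\mu$ on $\partial N'$. Also $\mu\neq0$ in $H_1(N';\Fp)$, because $H_2(N;\Fp)=0$. Therefore $b$ is a unit.

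Let $G^J$ be the completion of $\pi_1(N^J)$, which is the quotient of $G$ by $\mu'$. By Lemma \ref{lem:surgery}, $x$ dies in $G^J$. So the image $\overline R$ of $R$ satisfies $\overline R=[\overline R,G^J]$, and in a pro-$p$ group this forces $\overline R=1$. Thus $G^J$ is the quotient of $\Fhat$ by the commutator of $g_1$ and $g_2$. But $G^J\cong\Fhat$, since $N^J$ is a complement with $p\nmid\det A$, and finitely generated profinite groups are Hopfian. So $g_1$ and $g_2$ commute in $\Fhat$, contrary to (II).
\end{proof}

\subsection{Compressing the planar surface}

Compress $DP$ along disjoint disks in $N$ until it is incompressible, and discard any spheres. The boundary of each disk lies in $\ker\rho$. So a component of the compressed surface contains $z_j^+$ if and only if it contains $z_j^-$.

Suppose every component is an annulus. Then the image of $\pi_1(DP)$ in $\pi_1(N)$ is generated by $r$ elements, and $\iota$ maps it onto the free group $\pi_1(P)$ of rank $r$. Hence $\iota$ is injective on this image. Since $\rho(D\alpha)=1$, the curve $D\alpha$ is nullhomotopic in $N$, against our assumption.

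So some component $B$ contains $z_j^\pm$ for at least two values of $j$. Each compressing disk separates $N$, since it caps off to a closed surface in $S^3$. Let $M$ be the component of $N$, cut along the disks, that contains $B$. Then $M$ is irreducible, and $\partial M$ is the union of $B$ and the adjacent surfaces $S_j^\pm$. We isotope curves on $B$ off the copies of the disks, and so regard them as curves on $DP$.

The compression body of $DP$ in $N$ is unique up to isotopy; see \cite[Section 2]{Bonahon} and \cite[Chapter 3]{CM}. Hence a power of $h$ induces a homeomorphism $h_M$ of $M$ preserving $B$ and each $S_j^\pm$. Any knot in $M$ whose isotopy class is fixed by a power of $h_M$ is periodic.

\subsection{The characteristic submanifold}

Give $M$ the boundary pattern whose faces are annular neighborhoods of the curves $z_j^\pm$ together with the remaining parts of $B$ and the $S_j^\pm$. We keep the same names for the latter and call them \emph{free faces}. All faces are incompressible; for $S_j^\pm$ this holds because $F$ embeds in $\Fhat$. Annuli and free faces alternate, and each annulus separates $\partial M$. So the pattern is complete and useful in the sense of Johannson \cite{Johannson}.

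There are no essential squares. Such a square would cross a single curve $z_j^\pm$ twice, and would give a homotopy from an essential arc of $S_j^\pm$ to an arc of $B$. Close up both arcs along $z_j^\pm$ and apply $\iota$. Since $\theta$ fixes $\pi_1(P)$, we would obtain an element of $\pi_1(S_j)\cap\pi_1(P)$ that is not a power of $z_j$. No such element exists.

Johannson's theory \cite[Corollary 10.9 and Proposition 27.1]{Johannson} now gives the following. The frontier of the characteristic submanifold is a family of disjoint incompressible annuli and tori, and we may assume that $h_M$ preserves it. It cuts $M$ into \emph{pieces} of three kinds:
\begin{itemize}
\item Seifert manifolds that meet the free faces in fibered annuli;
\item $I$-bundles that meet the free faces exactly in their horizontal boundary;
\item simple pieces, on each of which a power of $h_M$ is isotopic to the identity.
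\end{itemize}
Product regions between parallel frontier components are included in the first kind. Every knot in a simple piece is periodic.

The boundary circles of the frontier annuli cut $B$ into \emph{parts}. None is a disk, and each lies in one piece. Since $B$ is planar, the parts are the vertices of a tree, whose edges are the cutting circles. Every boundary curve $y$ of a part is periodic. By Lemma \ref{lem:curves}, either $\rho(y)=1$, in which case we call $y$ \emph{null}, or $\rho(y)$ is conjugate to some $z_j^{\pm1}$, in which case we say $y$ has \emph{label} $j$. By (I), two such curves that are freely homotopic in $N$ are both null or have the same label.

A part \emph{carries} $j$ if one of its boundary curves has label $j$, and a piece carries $j$ if one of its parts does. Let $\pi_j$ be the path in the tree from the part containing $z_j^+$ to the part containing $z_j^-$. The edges with label $j$ are exactly the edges of $\pi_j$, and the parts carrying $j$ are exactly its vertices.

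\begin{lemma}\label{lem:part}
No part carries two labels.
\end{lemma}

\begin{proof}
Suppose the part $R$ carries $i\neq j$. Then $R$ is not an annulus, so it does not lie in a Seifert piece. Suppose it lies in a simple piece. A band sum in $R$ of two boundary curves with labels $i$ and $j$ is then a periodic curve with class $\pm z_i\pm z_j$ in $H_1(P)$. This contradicts Lemma \ref{lem:curves}.

So $R$ is a component of the horizontal boundary of an $I$-bundle. Suppose the bundle is twisted. Join each boundary curve of its zero section to $\partial R$ by a vertical annulus, and cap off with subsurfaces of $\partial M$. The result is a mod 2 cycle in $S^3$ that meets a push-off of a one-sided curve once, which is impossible.

The bundle is therefore a product. Let $R'$ be its other end. It has boundary curves whose images under $\iota$ are conjugate to $z_i^{\pm1}$ and $z_j^{\pm1}$. By (I), and because $\theta$ fixes $z_i$ and $z_j$, the surface $R'$ cannot lie in any $S_k^\pm$. So $R'$ is a second part carrying both $i$ and $j$. Then $\pi_i$ and $\pi_j$ share two vertices, and hence an edge. But an edge has at most one label.
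\end{proof}

\begin{lemma}\label{lem:piece}
No piece carries two labels.
\end{lemma}

\begin{proof}
In a Seifert piece or an $I$-bundle, any two parts have freely homotopic boundary curves, so Lemma \ref{lem:part} suffices. Suppose a simple piece $X$ contains parts $R_1$ and $R_2$ carrying $i\neq j$. By Lemma \ref{lem:part}, $R_2$ is not on $\pi_i$. Let $x$ be the first edge on the way from $R_1$ to $R_2$ that is not in $\pi_i$. It is a boundary curve of a part carrying $i$, and it does not have label $i$, so it is null.

Choose $y_1\subset R_1$ and $y_2\subset R_2$ parallel to boundary curves with labels $i$ and $j$, and join them by an arc in $X$. By Lemma \ref{lem:bands}, $X$ contains a knot that is not periodic. This is a contradiction.
\end{proof}

A parity count now shows that no such decomposition exists.

\begin{proof}[Proof of Theorem \ref{thm:surface}(a)]
If the crossing change is not nugatory, then $D\alpha$ is essential in $N$ and we are in the situation above. Write $\deg R$ for the valence of the part $R$ in the tree, so that
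\begin{equation}\label{eq:tree}
\sum_R(2-\deg R)=2 .
\end{equation}
For $j\ge1$, let $\mathcal R_j$ be the set of parts lying in pieces that carry $j$. Let $\mathcal R_0$ be the set of all other parts. By Lemma \ref{lem:piece} these sets partition the parts. We will show that each contributes at most $0$ to \eqref{eq:tree}.

A part that carries no label is disjoint from $\partial B$ and is not a disk, so it has valence at least two. This deals with $\mathcal R_0$. Now let $j\ge1$. The vertices of $\pi_j$ together contribute $2$ minus the number of edges leaving $\pi_j$. At least one edge leaves, because there is a second label, and its path is disjoint from $\pi_j$. All other parts in $\mathcal R_j$ carry no label. So $\mathcal R_j$ contributes at most $1$.

It remains to see that $\sum_{R\in\mathcal R_j}\deg R$ is even. Each edge of $\pi_j$ is counted twice, and all other edges that are counted are null. A null edge is one end of a frontier annulus. The other end is an essential curve in a face, and it is killed by $\iota$. So it cannot lie in any $S_k^\pm$ or be parallel to any $z_k^\pm$, and it is again a null edge of the tree. On a given side of the annulus, the parts adjacent to the two ends lie in the same piece. Thus null edges are counted in pairs.

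Every set $\mathcal R_j$ therefore contributes at most $0$, which contradicts \eqref{eq:tree}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $S$ and $\alpha$ as in Lemma \ref{lem:arc}. Since $K$ is homologically fibered, $\det A\neq0$. An isotopy from the twisted knot to $K$ carries the twisted surface to a minimal genus Seifert surface $S'$ for $K$, whose regular neighborhood is isotopic to that of $S$. By Proposition \ref{prop:separating} the arc $\alpha$ separates, so $e=0$ and the Seifert matrices agree. By Theorem \ref{thm:surface}(a), $S$ and $S'$ are not isotopic. This proves (i).

Proposition \ref{prop:fixed}, with $\beta_1=\dots=\beta_n=\alpha$, gives $\theta(\alpha)=\alpha$. So $\theta$ fixes the boundary loops of the two halves of $S\setminus\alpha$. Their classes in $\Lambda^2H_1(S;\Z_p)$ are the symplectic elements of the two halves. Hence $\theta$ preserves the corresponding splitting of $H_1(S;\Z_p)$. Both $\theta-1$ and $A-A^T$ are invertible and block diagonal for this splitting, so $A$ is block diagonal. The blocks are nonsingular Seifert matrices of positive size, which proves (ii).

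If $N$ were a handlebody, $\iota$ would be injective. Then $D\alpha$ would be nullhomotopic and the crossing change nugatory. This proves (iii).
\end{proof}

\section{Surfaces with singular Seifert form}\label{sec:singular}

When $\det A=0$ there is no monodromy, but equation \eqref{eq:h} still holds. In the two remaining cases of Theorem \ref{thm:surface} it can be analyzed directly. We may assume that $\alpha$ is essential.

\begin{proof}[Proof of Theorem \ref{thm:surface}(b)]
By part (a) we may assume $\det A=0$. Let $x\subset S$ be the nonseparating curve disjoint from $\alpha$, and complete it to a basis $x,y$ of $H_1(S)$. The map $f_*$ carries $A$ to $A'=A+nee^T$. Comparing determinants gives $A(x,x)=0$, as in \cite{BFKP}. Then one of $A(x,y)$ and $A(y,x)$ is zero and the other is $\pm1$. So $x$ spans the left kernel of both $A$ and $A'$, or the right kernel of both. Hence $f$ preserves the isotopy class of $x$, and therefore that of $\alpha$.

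It follows that $f^2$ is a product of powers of the twists about $x$ and $\partial S$. The boundary map of $h^2$ is thus $t_\alpha^{2n}$ times opposite powers of the twists about the two copies $x_\pm\subset S_\pm$ of $x$. Its exponents sum to $2n\neq0$. A twist about an annulus contributes zero to this sum. So Theorem \ref{thm:McC} shows that one of $D\alpha$, $x_+$ and $x_-$ bounds a disk in $N$. Since $S$ is incompressible, it is $D\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}(c)]
Twists about tori generate a subgroup of finite index in the mapping class group of $N$ \cite[Corollary 27.6]{Johannson}. So some $h^k$ is isotopic to the identity on $\partial N$. Each $t_{\alpha_i}$ extends over $V$ and acts trivially on $\pi_1(V)$. By \eqref{eq:hk}, $f^k$ then acts on $F$ by an inner automorphism. Hence $f^k$ is a power of the boundary twist, and $Df^k$ is isotopic to the identity. Consequently so is $T=t_{\alpha_0}^n\cdots t_{\alpha_{k-1}}^n$.

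Choose a cover of $S$, of degree at most two, in which a lift of $\alpha$ is nonseparating. Let $\wt V$ be the corresponding cover of $V$. The map $T$ lifts to a product $\wt T$ of twists, all of the same handedness, about meridians $d_1,\dots,d_s$ of $\wt V$. At least one of these meridians is nonseparating. Meridians have zero algebraic intersection with one another, so
\[
\wt T^m(u)\cdot u=\pm m\sum_a(u\cdot d_a)^2
\]
for all $u\in H_1(\partial\wt V)$ and $m\geq1$. Thus $\wt T$ has infinite order. But $\wt T$ is isotopic to a deck transformation, which is a contradiction.
\end{proof}

\end{document}
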